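\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{coro}[theor]{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\footnotetext{
\noindent \emph{2020 Mathematics Subject Classification:} Primary 47D03; Secondary 42B25, 42C10, 47A35, 47A60.\\
\emph{Key words and phrases:} positive semigroup, contractivity, maximal theorem, dominated ergodic theorem,
functional calculus, weighted inequality, Laguerre semigroup.
}

\title[Maximal theorems without contractivity]
{On maximal and multiplier theorems without $L^p$-contractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a positive semigroup which is contractive on one space $L^r$, $1<r<\infty$, and only
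uniformly bounded on another space $L^s$, satisfies the dominated ergodic theorem and has a bounded
$H^\infty$ calculus on $L^p$ for all $p$ strictly between $r$ and $s$. In particular, Stein's maximal
and multiplier theorems hold for every positivity preserving self-adjoint semigroup in the interior of
its interval of uniform boundedness. No geometric assumptions or kernel bounds are needed, and the
endpoints cannot be included. We also prove a Muckenhoupt type theorem for positive
semigroups contractive on $L^1$ and $L^\infty$, and we apply the results to non-contractive Laguerre semigroups.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $T_t=\exp(-tL)$, $t\ge0$, be a bounded strongly continuous semigroup on $L^p=L^p(X,\mu)$, where
$\mu$ is $\sigma$-finite and $1<p<\infty$. Assume that it is \emph{positive}, that is, $T_tf\ge0$
whenever $f\ge0$. Put $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$, and let $H_0^\infty(\Sigma_\theta)$
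consist of the bounded holomorphic functions on $\Sigma_\theta$ with power decay at $0$ and $\infty$.
Harmonic analysis related to $L$ rests on the following properties:
\begin{itemize}
\item[(i)] the \emph{dominated ergodic theorem},
$$
\Big\|\sup_{t>0}\frac1t\int_0^tT_u|f|\,du\Big\|_p\le C\|f\|_p;
$$
\item[(ii)] the \emph{multiplier theorem}, or bounded $H^\infty$ calculus: for each $\theta\in(\pi/2,\pi)$,
$$
\|\Phi(L)f\|_p\le C_\theta\sup_{\Sigma_\theta}|\Phi|\;\|f\|_p,\qquad \Phi\in H_0^\infty(\Sigma_\theta).
$$
\end{itemize}
For bounded analytic semigroups one also asks for
\begin{itemize}
\item[(iii)] the estimate in (ii) with some $\theta<\pi/2$;
\item[(iv)] \emph{Stein's maximal theorem}: $\|\sup_{t>0}|T_tf|\|_p\le C\|f\|_p$, and $T_tf\to f$ a.e.\ as
$t\to0^+$, for all $f\in L^p$.
\end{itemize}
Property (iii) implies the Littlewood--Paley--Stein inequalities \cite{CDMY} and maximal regularity \cite{DV}.

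All this is known when the semigroup is \emph{contractive on the space $L^p$ in question}.
Then (i) is Akcoglu's theorem \cite{A}, and (ii) is due to Cowling and Duong \cite{C,D}. In the analytic case,
(iii) is due to Weis, see \cite{KW}, and (iv) to Le Merdy and Xu \cite{LX}. The model for the last three
results is Stein's theory of symmetric diffusion semigroups \cite{St}.

For this reason Nowak and Stempak \cite{NS} determined which Laguerre and Bessel semigroups are
contractive on all $L^p$. They found gaps in the ranges of the type parameter. For instance, the Laguerre
semigroup of Hermite type with $\alpha\in(-1/2,1/2)$ is self-adjoint, positive and uniformly bounded on
every $L^p$, yet it is not $L^p$-contractive. The same gaps occur as restrictions in the harmonic analysis
of Laguerre expansions. This raises the question of whether the general theory needs contractivity at all.

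So far contractivity has been replaced only by other structure. Examples are kernel or off-diagonal bounds
on doubling spaces \cite{DR,BK}, the existence of a positive inverse \cite{MT}, and a pointwise $A_2$ condition for a
submarkovian semigroup on a weighted $L^2$ space \cite{DKP}. Interpolation alone does not help, since
there are consistent analytic semigroups on all $L^p$ with maximal regularity only for $p=2$ \cite{F1}.
The question of what positivity gives without contractivity is raised in \cite[Problem 4]{F2}; concerning
\cite{Br}, see Section \ref{sec:comm}.

We show that contractivity is needed at one exponent only.
\emph{If a positive semigroup is contractive on $L^r$ for some $1<r<\infty$ and uniformly bounded on
$L^s$ for some $1\le s\le\infty$, then} (i) \emph{and} (ii) \emph{hold for every $p$ strictly between $r$
and $s$. If the semigroup is bounded analytic on $L^r$, so do} (iii) \emph{and} (iv).
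A bounded self-adjoint semigroup is automatically contractive and analytic on $L^2$, so in Stein's setting no
contractivity hypothesis remains. Table \ref{tab} lists the results. In each row the semigroup is positive,
and the measure space is arbitrary.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Semigroup & Uniformly bounded on & Conclusion & Reference\\
\hline
contractive on $L^r$ & $L^s$ & (i), (ii), $p$ between $r$ and $s$ & Thm.~\ref{th:main}\\
\hline
the same, and analytic & $L^s$ & (i)--(iv), $p$ between $r$ and $s$ & Thm.~\ref{th:main}\\
\hline
self-adjoint & $L^s$, $1\le s<2$ & (i)--(iv), $s<p<s'$ & Cor.~\ref{cor:sa}\\
\hline
contractive on $L^1$, $L^\infty$ & $L^p(w^\gamma)$, some $\gamma>1$ & (i), (ii) in $L^p(w)$ & Thm.~\ref{th:w}\\
\hline
\end{tabular}
\medskip
\caption{Maximal and multiplier theorems without $L^p$-contractivity}
\label{tab}
\end{table}

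The range of $p$ is sharp: (i) may fail at $p=s$, even in the self-adjoint case. The first row also extends
Akcoglu's theorem for a single operator (Corollary \ref{cor:disc}). For the classical heat semigroup the
hypothesis in the last row is equivalent to $w\in A_p$, so that row is a form of Muckenhoupt's
theorem \cite{Mu} which requires no geometry.

The core of the proofs is an off-diagonal principle for operators contractive on $L^1$ and $L^\infty$.
Suppose that each resolvent mean maps $L^p(E)$ into $L^p(O)$ with norm at most $\kappa$, where $E$ and $O$ are
any two sets. Then the maximal operator and the multipliers do so with norm at most $C_\eps\kappa^{1-\eps}$.
In the absence of balls we localize by the maximum principle and by balayage. A different potential-theoretic
substitute for the Calder\'on--Zygmund decomposition was recently used for Riesz transforms in \cite{OSS}.

Section \ref{sec:prel} collects properties of resolvent means. In Section \ref{sec:good} we estimate
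multipliers on the set where the maximal function is small. The off-diagonal principle is proved in
Section \ref{sec:off}, and the main theorems in Section \ref{sec:main}. Section \ref{sec:lag} treats
Laguerre semigroups, and Section \ref{sec:comm} the endpoint $p=s$.

Throughout, $p'$ is the conjugate exponent, $\|\cdot\|_{p\to p}$ is the operator norm on $L^p$, and $\one_E$
denotes both an indicator function and multiplication by it. Inequalities between operators refer to their
action on nonnegative functions. Constants implicit in $\lesssim$ depend only on the numerical parameters
in the statement being proved, never on the measure space or the operators.

\section{Resolvent means} \label{sec:prel}

In Sections \ref{sec:prel}--\ref{sec:off}, $(Y,m)$ is a $\sigma$-finite measure space and $P$ is a positive
linear operator such that, for some $\rho<1$,
\begin{equation}\label{DS}
\|Pf\|_1\le\rho\|f\|_1,\qquad \|Pf\|_\infty\le\rho\|f\|_\infty,\qquad f\in L^1\cap L^\infty.
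\end{equation}
The number $\rho$ only ensures convergence, and no constant will depend on it. The adjoint $P^*$ also
satisfies \eqref{DS}, so all results apply to it as well. Positive operators are extended to nonnegative
measurable functions by monotone convergence. Let $A=I-P$ and
$$
R_t=(I+tA)^{-1}=\frac1t\int_0^\infty e^{-u/t}e^{-uA}\,du=\frac1{1+t}\sum_{j\ge0}\Big(\frac t{1+t}\Big)^jP^j,
$$
$$
S_k=R_{2^k},\quad k\in\mathbb Z,\qquad Mf=\sup_{t>0}R_t|f|.
$$
The $R_t$ are positive contractions on every $L^q$, and
\begin{equation}\label{res}
R_u\le\frac tuR_t,\qquad R_t=\frac utR_u+\Big(1-\frac ut\Big)R_uR_t,\qquad 0<u\le t.
\end{equation}
In particular, $S_jS_k\le2S_k$ for $j<k$, and $|f|\le Mf\le2\sup_kS_k|f|$.

We use two classical facts. By the Hopf--Dunford--Schwartz theorem \cite[Section 1.6]{K},
$m(Mf>\lambda)\le\|f\|_1/\lambda$ and $\|Mf\|_q\le q'\|f\|_q$. By transference \cite{C,D},
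see also \cite[Section 10.7]{HNVW},
\begin{equation}\label{cow}
\|\Phi(A)\|_{q\to q}\le C_{q,\theta}\sup_{\Sigma_\theta}|\Phi|,\qquad 1<q<\infty,\quad \pi/2<\theta<\pi,
\end{equation}
for all bounded holomorphic $\Phi$ on $\Sigma_\theta$. Until the end of Section \ref{sec:off}, such a $\theta$
is fixed and $\Phi$ is any holomorphic function on $\Sigma_\theta$ with $|\Phi|\le1$.

The first lemma is a form of Kato's inequality. We call its second assertion the maximum principle.

\begin{lemma}\label{lem:kato}
Let $0\le f\in L^1$ and $\tau\ge0$. Then
$$
(R_tf-\tau)_+\le R_t\big(f\one_{\{R_tf>\tau\}}\big).
$$
In particular, if $R_tf\le\tau$ on $\{f>0\}$, then $R_tf\le\tau$ on $Y$.
\end{lemma}

\begin{proof}
Let $u=R_tf$ and $v=(u-\tau)_+$, so that $Pv\ge Pu-\tau$. On $\{u>\tau\}$ we have $Av\le Au$, hence
$(I+tA)v\le f$. Elsewhere $(I+tA)v=-tPv\le0$. Now apply $R_t$.
\end{proof}

The next lemma says that $S_jf$ is nearly constant at scales $k$ much smaller than $j$.

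\begin{lemma}\label{lem:reg}
Let $f\in L^2$ be real, $f_k=S_kf$, and let $n\ge1$ be an integer.
\begin{itemize}
\item[(a)] $\sum_k\|f_k-f_{k+n}\|_2^2\le n\|f\|_2^2$.
\item[(b)] $\|(I-S_k)S_{k+n}\|_{2\to2}+\|(I-S_k^*)S_{k+n}\|_{2\to2}\lesssim2^{-n/2}$.
\item[(c)] If $f\ge0$, $\tau\ge0$ and $\delta>0$, then
$$
\sum_k\sum_{j\ge k+n}\big\langle(S_k+S_k^*)\one_{\{f_j\le\tau\}},\one_{\{f_j\ge\tau+\delta\}}\big\rangle
\lesssim\delta^{-2}2^{-n/2}\|f\|_2^2.
$$
\end{itemize}
\end{lemma}

\begin{proof}
For real $u$ put $\E_k(u)=\langle(I-S_k)u,u\rangle\ge0$. By \eqref{res},
$f_k-f_{k+n}=(2^n-1)(I-S_k)f_{k+n}$. Thus
\begin{equation}\label{tele}
\|f_k\|_2^2-\|f_{k+n}\|_2^2=\|f_k-f_{k+n}\|_2^2+2(2^n-1)\E_k(f_{k+n}).
\end{equation}
Summing in $k$ gives (a), and also
\begin{equation}\label{ensum}
\sum_k\E_k(f_{k+n})\le n2^{-n}\|f\|_2^2.
\end{equation}
Since $S_k$ is a contraction, both $\|(I-S_k)u\|_2^2$ and $\|(I-S_k^*)u\|_2^2$ are at most $2\E_k(u)$.
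So \eqref{tele} implies (b).

For $u\ge0$ write $u=u_1+u_2$, where $u_1=\min(u,\tau')$ and $\tau'=\tau+\delta/2$. On $\{u_2>0\}$,
$$
(I-S_k)u_1\ge S_k(\tau'-u_1)\ge\frac\delta2\,S_k\one_{\{u\le\tau\}},
$$
and the same holds for $S_k^*$. Dropping $\E_k(u_1)+\E_k(u_2)\ge0$, we get
$$
\E_k(u)\ge\langle(2I-S_k-S_k^*)u_1,u_2\rangle
\ge\frac{\delta^2}4\big\langle(S_k+S_k^*)\one_{\{u\le\tau\}},\one_{\{u\ge\tau+\delta\}}\big\rangle.
$$
Take $u=f_j$ and use \eqref{ensum} for each value of $j-k$. This gives (c).
\end{proof}

\section{Multipliers where the maximal function is small} \label{sec:good}

We begin with a John--Nirenberg type estimate under a Carleson condition.

\begin{lemma}\label{lem:carl}
Let $q\ge2$ be an integer. Suppose that $\nu_j\ge0$, $j\in\mathbb Z$, and that
$S_k\sum_{j\le k}\nu_j\le\lambda$ for all $k$. Then
$$
\Big\|\sum_jS_j\nu_j\Big\|_q^q\lesssim\lambda^{q-1}\sum_j\|\nu_j\|_1.
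$$
\end{lemma}

\begin{proof}
We may assume that $\lambda=1$, that only finitely many $\nu_j$ are nonzero, and that
$J=\sum_j\|\nu_j\|_1$ is finite. In the first two steps we assume also that $\nu_j\le1$.

\emph{Step 1.} We prove the estimate for $\sum_jS_j^*\nu_j$, following Kac's computation of moments of
additive functionals. Let $Q_k=(I+S_k)/2$. For $k\le l$ let
$$
Q_{k,l}=Q_{k+1}\cdots Q_l=2^{k-l}I+(1-2^{k-l})S_l .
$$
By \eqref{res} both expressions equal $S_lS_k^{-1}$. The assumptions give $\sum_{k\le l}Q_{k,l}\nu_k\le3$.
Put
$$
W_k=\sum_{l\ge k}Q_{k,l}^*\nu_l=\nu_k+Q_{k+1}^*W_{k+1}.
$$
For integers $i\ge1$, convexity and Jensen's inequality give
$W_k^i\le i\nu_kW_k^{i-1}+Q_{k+1}^*(W_{k+1}^i)$. Hence
$$
W_k^i\le i\sum_{l\ge k}Q_{k,l}^*(\nu_lW_l^{i-1}).
$$
So the numbers $J_i=\sum_k\int\nu_kW_k^i\,dm$ satisfy $J_i\le3iJ_{i-1}$ and $J_0=J$, and
$\|W_k\|_q^q\le qJ_{q-1}\lesssim J$. Finally, $\sum_jS_j^*\nu_j=S_k^*W_k$ when $k$ is sufficiently negative.

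\emph{Step 2.} Given $n\ge1$, split $H=\sum_jS_j\nu_j$ as $H'+H''$, where
$$
H'=\sum_jS_{j-n}^*S_j\nu_j,\qquad H''=\sum_jD_j\nu_j,\qquad D_j=(I-S_{j-n}^*)S_j.
$$
We have $S_j\nu_j\le1$ and $S_k\sum_{j\le k+n}S_j\nu_j\le n+3$. Step 1, with exponent $q+1$ and
the sequence $(S_{l+n}\nu_{l+n})_l$, gives $\|H'\|_{q+1}^{q+1}\lesssim n^qJ$.
By Lemma \ref{lem:reg} (b) for $P$ and $P^*$, we have $\|D_j\|_{2\to2}\lesssim2^{-n/2}$ and, for $l<j$,
$$
\|D_l^*D_j\|_{2\to2}\le\|(I-S_{l-n})S_j\|_{2\to2}+\|(I-S_{l-n})S_{j-n}^*\|_{2\to2}\lesssim2^{(l-j)/2}.
$$
Therefore $\|D_l^*D_j\|_{2\to2}\lesssim2^{-n/2}2^{-|j-l|/4}$ for all $j,l$, and
$\|H''\|_2^2\lesssim2^{-n/2}\sum_j\|\nu_j\|_2^2\le2^{-n/2}J$. Consequently,
$$
m(H>2u)\lesssim\big(n^qu^{-q-1}+2^{-n/2}\big)J,\qquad u\ge1.
$$
Choose $n=\lceil2(q+1)\log_2(2u)\rceil$ and integrate against $u^{q-1}\,du$. Since also $\|H\|_1\le J$, we
obtain $\|H\|_q^q\lesssim J$.

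\emph{Step 3.} We remove the assumption $\nu_j\le1$. Iterating
$S_j=\frac12S_{j-1}S_j+\frac12S_{j-1}$ gives
$$
\sum_jS_j\nu_j=\sum_{n\ge1}2^{-n}\sum_lS_l\sigma_l^n,\qquad \sigma_l^n=S_{l+1}\nu_{l+n}.
$$
By \eqref{res}, $\sigma_l^n\le2^{n-1}S_{l+n}\nu_{l+n}\le2^{n-1}$ and
$$
S_k\sum_{l\le k}\sigma_l^n\le8S_{k+2}\sum_{j\le k+n}\nu_j\le2^{n+2}S_{k+n+1}\sum_{j\le k+n}\nu_j\le2^{n+2}.
$$
Step 2 gives $\|\sum_lS_l\sigma_l^n\|_q\lesssim2^{n(1-1/q)}J^{1/q}$, so the series in $n$ converges.
\end{proof}

The following theorem takes the place of the good-$\lambda$ inequalities for singular integrals,
cf.\ \cite{CF}.

\begin{theor}\label{th:good}
Let $q\ge2$ be an integer, $0\le f\in L^1$ and $\lambda>0$. Then
\begin{equation}\label{good}
\int_{\{Mf\le\lambda\}}|\Phi(A)f|^q\,dm\lesssim\lambda^{q-1}\|f\|_1.
\end{equation}
The same estimate holds with $|\Phi(A)f|$ replaced by $\big(\sum_k|S_kf-S_{k+1}f|^2\big)^{1/2}$.
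\end{theor}

\begin{proof}
The finite sums $\sum_k\pm[(1+2^kz)^{-1}-(1+2^{k+1}z)^{-1}]$ are uniformly bounded on $\Sigma_\theta$.
So the second assertion follows from the first by Khintchine's inequality.

Let $D=\{Mf\le\lambda\}$ and $h=f\one_{D^c}$. We sweep $h$ onto $D$. Define
$$
v(t)=e^{-t}\exp(t\one_{D^c}P)h,\qquad \nu(t)=\one_DPv(t).
$$
Both functions are nonnegative and decay exponentially in $L^1$. The first vanishes on $D$, the second
vanishes off $D$, and $v'+Av=-\nu$. Since $\int Av\,dm\ge0$, we have
$\int_0^\infty\|\nu(u)\|_1\,du\le\|f\|_1$. By Duhamel's formula,
\begin{equation}\label{duh}
e^{-tA}h=U(t):=\int_0^te^{-(t-u)A}\nu(u)\,du\qquad\text{on }D.
\end{equation}
Taking Laplace transforms we get $R_th=R_tg_t$ on $D$, where $g_t=\int_0^\infty e^{-u/t}\nu(u)\,du$.
Thus $R_tg_t\le\lambda$ on $D$, and hence on $Y$ by the maximum principle.

It follows that the functions $\nu_j=\int_{2^{j-1}}^{2^j}\nu(u)\,du$ satisfy
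$S_k\sum_{j\le k}\nu_j\le e\lambda$. So do the shifted sequences $(\nu_{j-n})_j$, $n\ge0$. By
\eqref{res} and Lemma \ref{lem:carl}, uniformly in $n\ge0$,
\begin{equation}\label{Hn}
\|H_n\|_q^q\lesssim\lambda^{q-1}\|f\|_1,\qquad\text{where}\quad H_n=\int_0^\infty R_{2^nu}\nu(u)\,du.
\end{equation}

Now write $\Phi(z)=z\int_0^\infty a(t)e^{-tz}\,dt$ for $\operatorname{Re}z>0$. Here
$a(t)=(2\pi i)^{-1}\int e^{tz}\Phi(z)\,dz/z$, the integral being taken along the boundary of
$\{z\in\Sigma_{\theta'}:|z|>1/t\}$ with $\pi/2<\theta'<\theta$. This formula gives
$|a^{(j)}(t)|\lesssim t^{-j}$ for $j=0,1,2$. By \eqref{duh} and an integration by parts, on $D$ we have
$$
\Phi(A)h=-\int_0^\infty a(t)U'(t)\,dt=\int_0^\infty\!\!\int_0^\infty a'(u+t)e^{-tA}\nu(u)\,dt\,du.
$$
On the other hand,
$$
\Phi(A)R_u=\int_0^\infty a_u'(t)e^{-tA}\,dt,\qquad\text{where}\quad a_u(t)=\frac1u\int_0^ta(t-y)e^{-y/u}\,dy.
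$$
We claim that
\begin{equation}\label{kern}
|a'(u+t)-a_u'(t)|\lesssim\frac u{(u+t)^2}\lesssim\sum_{n\ge0}2^{-n}\,\frac{e^{-t/(2^nu)}}{2^nu}.
\end{equation}
Note that $a_u'=(a-a_u)/u$. For $t\le2u$ both terms on the left are $O(1/u)$. For $t>2u$, use
$a(t-y)=a(t)-ya'(t)+O(y^2/t^2)$ when $y\le t/2$, and the boundedness of $a$ when $y>t/2$. This gives
$a_u'(t)=a'(t)+O(u/t^2)$. Also $a'(u+t)=a'(t)+O(u/t^2)$, which proves the first inequality. For the second, keep one
term with $2^nu$ comparable to $u+t$.

By \eqref{kern},
$$
|\Phi(A)f|\lesssim\big|\Phi(A)(f\one_D+H_0)\big|+\sum_{n\ge0}2^{-n}H_n\qquad\text{on }D.
$$
Since $f\le\lambda$ on $D$, estimate \eqref{good} follows from \eqref{cow} and \eqref{Hn}.
\end{proof}

\section{Off-diagonal estimates} \label{sec:off}

We now pass from an estimate at each single scale to estimates involving all scales.

\begin{theor}\label{th:off}
Let $1<p<\infty$ and $0<\eps<1$. Suppose that $E,O\subset Y$ are measurable, $0<\kappa\le1$, and
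\begin{equation}\label{hyp}
\|\one_OR_t\one_E\|_{p\to p}\le\kappa,\qquad t>0.
\end{equation}
Then every $f\in L^p$ vanishing off $E$ satisfies
$$
\|\one_OMf\|_p+\|\one_O\Phi(A)f\|_p\le C_{p,\eps,\theta}\,\kappa^{1-\eps}\|f\|_p.
$$
\end{theor}

The main work lies in a restricted weak type estimate for $M$.

\begin{lemma}\label{lem:rw}
Assume \eqref{hyp} and $m(E)<\infty$. Then
$$
m\big(O\cap\{M\one_E>\lambda\}\big)\le C_{p,\eps}\,\kappa^{p-\eps}\lambda^{-p}m(E),\qquad\lambda>0.
$$
\end{lemma}

\begin{proof}
Let $f=\one_E$. We may assume that $\kappa\le1/2$. Letting $t\to0$ in \eqref{hyp}, we then see that $m(E\cap O)=0$.
Condition \eqref{hyp} passes to subsets. By summation over dyadic levels, it is therefore enough to assume
$$
8\lambda<Mf\le16\lambda\quad\text{on }O
$$
and to prove that $m(O)\lesssim\kappa^{p-C\eps}\lambda^{-p}m(E)$. In this proof $C$ denotes constants depending
only on $p$. The weak type $(1,1)$ inequality gives $m(O)\le m(E)/\lambda$, which suffices when
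$\lambda\le\kappa^{p'}$. Since $Mf\le1$, we may assume that $\kappa^{p'}<\lambda<1$.

Define $\beta$ by
\begin{equation}\label{beta}
(4\kappa/\lambda)^p(4\kappa/\beta)^{p'}=1/8.
\end{equation}
Thus $\beta$ is a constant multiple of $\kappa^p\lambda^{1-p}$, and $\lambda^{-1},\beta^{-1}\lesssim\kappa^{-C}$.
Let $n=\lceil C_0\log_2(1/\kappa)\rceil$, where $C_0=C_0(p)$ will be taken large. Put $f_k=S_kf$ and
$g_k=S_k^*\one_O$. For $i\ge0$ and $b\ge1/2$ let
$$
G_{i,k}(b)=\{f_{k+ln}>b\lambda\ \text{ and }\ g_{k+ln}>b\beta\ \text{ for }l=0,1,\ldots,i\}.
$$
We cover $O$ by four sets:
\begin{align*}
O^1&=O\cap\Big\{\sum_k|f_k-f_{k+1}|^2>\kappa^{-\eps}\lambda^2\Big\},&
O^2&=O\cap\bigcup_j\{f_j>\lambda,\ g_j\le\beta\},\\
O^3&=O\cap\bigcup_kG_{2n,k}(1),&
O^4&=O\setminus(O^1\cup O^2\cup O^3).
\end{align*}

\emph{The set $O^1$.} Theorem \ref{th:good} with $q$ large gives
$$
m(O^1)\lesssim\kappa^{\eps q/2}\lambda^{-1}m(E)\le\kappa^p\lambda^{-p}m(E).
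$$

\emph{The set $O^2$.} It suffices to estimate the measure of a finite disjoint union $O'$ of sets
$O_j\subset O\cap\{f_j>\lambda,\ g_j\le\beta\}$. Fix $k$ and let $u=S_k^*\sum_{j\le k}\one_{O_j}$.
By \eqref{res},
$$
u\le2^{j-k}\beta+(1-2^{j-k})\|u\|_\infty\qquad\text{on }O_j,\quad j\le k.
$$
If $\|u\|_\infty>\beta$, then the finitely many right-hand sides are all smaller than $\|u\|_\infty$,
contrary to the maximum principle. Hence $u\le\beta$. Lemma \ref{lem:carl} for $P^*$ now gives
$$
\lambda m(O')\le\sum_j\langle S_jf,\one_{O_j}\rangle=\int_E\sum_jS_j^*\one_{O_j}\,dm
\lesssim\big(\beta m(E)\big)^{1/q'}m(O')^{1/q}.
$$
For large $q$ we obtain $m(O^2)\lesssim\beta\lambda^{-q'}m(E)\lesssim\kappa^{p-\eps}\lambda^{-p}m(E)$.

\emph{The set $O^3$.} Here both $E$ and $O$ have large density over many scales. We play \eqref{hyp} against
its adjoint. Put
$$
o_i(b)=\sum_km\big(O\cap G_{i,k}(b)\big),\qquad e_i(b)=\sum_km\big(E\cap G_{i,k}(b)\big).
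$$
These sums are finite. Indeed, $\int_Of_k\,dm=\int_Eg_k\,dm$ is summable in $k$, because
$m(E\cap O)=0$, $\|S_k-I\|_{1\to1}\le2^{k+1}$ and $\|S_k\|_{1\to1}\le2^{-k}/(1-\rho)$.

Let $\delta>0$, $G_k=G_{i+1,k}(b+\delta)$ and $G_k'=G_{i,k+n}(b)$. The complement of $G_k'$ is the union of
the sets $\{f_j\le b\lambda\}$ and $\{g_j\le b\beta\}$ with $j=k+n,\ldots,k+(i+1)n$. For these $j$ we have
$f_j>(b+\delta)\lambda$ and $g_j>(b+\delta)\beta$ on $G_k$. By Lemma \ref{lem:reg} (c) for $P$ and $P^*$,
\begin{align*}
\sum_k\big\langle(S_k+S_k^*)\one_{Y\setminus G_k'},\one_{G_k}\big\rangle
&\lesssim\delta^{-2}2^{-n/2}\big(\lambda^{-2}m(E)+\beta^{-2}m(O)\big)\\
&\lesssim\delta^{-2}2^{-n/2}\kappa^{-C}m(E).
\end{align*}
On $G_k$ we have
$$
\lambda/2<S_k\one_{E\cap G_k'}+S_k\one_{Y\setminus G_k'},\qquad
\beta/2<S_k^*\one_{O\cap G_k'}+S_k^*\one_{Y\setminus G_k'}.
$$
Chebyshev's inequality, together with \eqref{hyp} and its adjoint, therefore gives
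\begin{align*}
o_{i+1}(b+\delta)&\le(4\kappa/\lambda)^p\,e_i(b)+C\delta^{-2}2^{-n/2}\kappa^{-C}m(E),\\
e_{i+1}(b+\delta)&\le(4\kappa/\beta)^{p'}o_i(b)+C\delta^{-2}2^{-n/2}\kappa^{-C}m(E).
\end{align*}
Combining these and using \eqref{beta}, we get
\begin{equation}\label{rec}
o_{i+2}(b+2\delta)\le\tfrac18\,o_i(b)+C\delta^{-2}2^{-n/2}\kappa^{-C}m(E).
\end{equation}

To start the recursion we need a bound for $o_0$. At each point of $G_{0,k}(b+\delta)\setminus G_{2,k}(b)$,
either $|f_k-f_{k+ln}|>\delta\lambda$ or $|g_k-g_{k+ln}|>\delta\beta$, with $l=1$ or $l=2$. So Lemma
\ref{lem:reg} (a) gives
$$
o_0(b+\delta)\le o_2(b)+Cn\delta^{-2}\kappa^{-C}m(E).
$$
Together with \eqref{rec} this yields, for $b_l=1/2+2^{-l-2}$ and $\delta=(b_l-b_{l+1})/3$,
$$
o_0(b_l)\le\tfrac18\,o_0(b_{l+1})+C4^ln\kappa^{-C}m(E),\qquad l\ge0.
$$
Since $o_0(b_l)\le o_0(1/2)<\infty$, iteration gives $o_0(3/4)\lesssim n\kappa^{-C}m(E)$. Now apply
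\eqref{rec} $n$ times, with $\delta=1/(8n)$, starting from $b=3/4$. If $C_0$ is large, the result is
$$
m(O^3)\le o_{2n}(1)\lesssim\big(n8^{-n}+n^22^{-n/2}\big)\kappa^{-C}m(E)\lesssim\kappa^pm(E).
$$

\emph{The set $O^4$.} Let $x\in O^4$ and suppose that $f_k(x)>2\lambda$. Since $x\notin O^2\cup O^3$, we have
$f_{k+ln}(x)\le\lambda$ for some $1\le l\le2n$. Hence
$$
\sum_{k\le j<k+2n^2}|f_j(x)-f_{j+1}(x)|^2\ge\frac{\lambda^2}{2n^2}.
$$
As $x\notin O^1$, the number of such $k$ is less than $N=\lfloor4n^4\kappa^{-\eps}\rfloor+1$.
Divide $(2\lambda,4\lambda]$ into $N$ intervals $(\tau-\delta,\tau+\delta]$, where now $\delta=\lambda/N$. One of
them contains none of the values $f_k(x)$. Moreover, $\sup_kf_k(x)>4\lambda$, and $f_k(x)\to0$ as
$k\to\infty$. Thus, for one of the $N$ midpoints $\tau$ and some $k$, the point $x$ belongs to
$$
O_{\tau,k}=O\cap\{f_k>\tau+\delta,\ \ f_j\le\tau-\delta\text{ for all }j>k\}.
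$$

Fix $\tau$ and let $E_k=E\cap\{f_k>\tau,\ f_j\le\tau\text{ for all }j\ge k+n\}$. No point lies in more than
$n$ of the sets $E_k$. By Lemma \ref{lem:kato},
$$
\delta\le S_k\one_{E\cap\{f_k>\tau\}}\le S_k\one_{E_k}+\sum_{j\ge k+n}S_k\one_{\{f_j>\tau\}}
\qquad\text{on }O_{\tau,k}.
$$
Therefore, by \eqref{hyp},
$$
m(O_{\tau,k})\le\Big(\frac{2\kappa}\delta\Big)^pm(E_k)
+\frac2\delta\sum_{j\ge k+n}\big\langle S_k\one_{\{f_j>\tau\}},\one_{\{f_j\le\tau-\delta\}}\big\rangle.
$$
Sum in $k$ and $\tau$, and use Lemma \ref{lem:reg} (c). For large $C_0$ we find
$$
m(O^4)\lesssim\big(nN^{p+1}\kappa^p\lambda^{-p}+N^4\lambda^{-3}2^{-n/2}\big)m(E)
\lesssim\kappa^{p-C\eps}\lambda^{-p}m(E).
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:off}]
Let $F\subset E$ have finite measure, and let $Z=O\cap\{|\Phi(A)\one_F|>\lambda\}$. If $\lambda\ge1/\kappa$, then
\eqref{cow} gives $m(Z)\lesssim\lambda^{-2p}m(F)\le\kappa^p\lambda^{-p}m(F)$. If $\lambda<1/\kappa$, split $Z$
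according to whether $M\one_F>\kappa^\eps\lambda$ or not. Lemma \ref{lem:rw} and Theorem \ref{th:good}, with $q$
large, give
$$
m(Z)\lesssim\big(\kappa^{p-(p+1)\eps}\lambda^{-p}+\kappa^{\eps(q-1)}\lambda^{-1}\big)m(F)
\lesssim\kappa^{p-(p+1)\eps}\lambda^{-p}m(F).
$$
Thus, for every $\eps$, both $\one_OM\one_E$ and $\one_O\Phi(A)\one_E$ are of restricted weak type $(p,p)$
with constant $O(\kappa^{1-\eps})$.

By Riesz--Thorin interpolation with $L^1$ and $L^\infty$, \eqref{hyp} holds with $\kappa^{1-\eps}$ in place of $\kappa$
at two exponents $p_-<p<p_+$ depending only on $p$ and $\eps$. Apply what was just proved at $p_\pm$, and then
the Marcinkiewicz theorem for restricted weak types \cite[Chapter 4]{BS}. This gives the assertion with
$\kappa^{(1-\eps)^2}$, which suffices because $\eps$ is arbitrary.
\end{proof}

\begin{propo}\label{prop:w}
Let $1<p<\infty$, $\gamma>1$, and let $w\colon Y\to(0,\infty)$ be measurable. Suppose that all $R_t$ have norm at most $K$
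on $L^p(w^\gamma dm)$. Then $M$ and $\Phi(A)$ are bounded on $L^p(w\,dm)$, with bounds depending only on
$p,\gamma,K$ and $\theta$.
\end{propo}

\begin{proof}
Let $Y_i=\{2^i\le w<2^{i+1}\}$. On $L^p(m)$ the operator $\one_{Y_{j+d}}R_t\one_{Y_j}$ has norm
$O(2^{-\gamma d/p})$. Choose $\eps$ so that $\gamma_1=\gamma(1-\eps)>1$, and let $T$ be $M$ or $\Phi(A)$.
On $L^p(m)$ the norm of $\one_{Y_{j+d}}T\one_{Y_j}$ is $O(\min(1,2^{-\gamma_1d/p}))$, by Theorem \ref{th:off}. On
$L^p(w\,dm)$ it is therefore $O(c_d)$, where $c_d=\min(2^{d/p},2^{(1-\gamma_1)d/p})$. Since the $Y_j$ are disjoint, the
same bound holds for $\sum_j\one_{Y_{j+d}}T\one_{Y_j}$. Finally, $\sum_{d\in\mathbb Z}c_d<\infty$.
\end{proof}

\section{Maximal and multiplier theorems} \label{sec:main}

We first reduce to bounded generators. Let $\exp(-tL)$ be a strongly continuous semigroup of positive
contractions on some $L^r(X,\mu)$, $1<r<\infty$. For $\eps>0$ put
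\begin{equation}\label{yos}
L_\eps=\eps I+L(I+\eps L)^{-1}=(\eps+\eps^{-1})(I-P_\eps),\qquad P_\eps=(1+\eps^2)^{-1}(I+\eps L)^{-1}.
\end{equation}
Up to the factor $(1+t\eps)^{-1}$, the operator $(I+tL_\eps)^{-1}$ is a convex combination of $I$ and
$(I+t'L)^{-1}$, where $t'=\eps+t/(1+t\eps)$. So a bound $K\ge1$ for all $(I+tL)^{-1}$, in any norm, passes
to $L_\eps$.

As $\eps\to0$, the resolvents of $L_\eps$ converge strongly in $L^r$ to those of $L$. By the Cauchy
integral formula, $\Phi(L_\eps)\to\Phi(L)$ strongly for $\Phi\in H_0^\infty(\Sigma_\theta)$, $\theta>\pi/2$.
Moreover, $t^{-1}\int_0^tT_u\,du\le e(I+tL)^{-1}$. In view of Fatou's lemma, (i) and (ii) follow once we bound
the operators $M$ and $\Phi(I-P_\eps)$ associated with $P_\eps$, uniformly in $\eps$. The factor $\eps+\eps^{-1}$
plays no role, by dilation invariance.

If the $T_t$ are contractive on $L^1$ and $L^\infty$, then $P_\eps$ satisfies \eqref{DS}. Proposition \ref{prop:w}
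thus gives the following.

\begin{theor}\label{th:w}
Let $1<p<\infty$, and let $\{T_t\}$ be a strongly continuous positive semigroup on $L^p(X,\mu)$ which is
contractive in the norms of $L^1$ and $L^\infty$. Let $w\colon X\to(0,\infty)$ be measurable. Suppose that, for some
$\gamma>1$, all $T_t$ have norm at most $K$ on $L^p(w^\gamma d\mu)$. Then {\rm(i)} and {\rm(ii)} hold in
$L^p(w\,d\mu)$, with constants depending only on $p,\gamma,K$ and $\theta$.
\end{theor}

We come to the principal result of the paper.

\begin{theor}\label{th:main}
Let $1<r<\infty$ and $1\le s\le\infty$, and let $p$ lie strictly between $r$ and $s$. Let $\{T_t\}$ be a
strongly continuous semigroup of positive contractions on $L^r(X,\mu)$ such that
$$
\|T_tf\|_s\le K\|f\|_s,\qquad t\ge0,\quad f\in L^r\cap L^s.
$$
Then {\rm(i)} and {\rm(ii)} hold in $L^p$, with constants depending only on $p,r,s,K$ and $\theta$. If $\{T_t\}$
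is bounded analytic on $L^r$, then {\rm(iii)} and {\rm(iv)} hold in $L^p$ as well.
\end{theor}

\begin{proof}
By interpolation we may assume that $1<s<\infty$. Fix $\eps$, let $P=P_\eps$ be as in \eqref{yos}, and
choose $\rho$ with $(1+\eps^2)^{-1}<\rho<1$. From
$$
(I+tL)^{-1}=\frac\eps t\sum_{j\ge1}\Big(1-\frac\eps t\Big)^{j-1}(I+\eps L)^{-j},\qquad t\ge\eps,
$$
and positivity we get $\|(I+\eps L)^{-j}\|_{s\to s}\le eKj$, by taking $t=j\eps$. Hence
$\sum_j\|P^j\|_{q\to q}<\infty$ for $q$ between $r$ and $s$. The operator $P$ need not satisfy \eqref{DS}, so
we lift it to one which does.

\emph{Step 1.} There are strictly positive $u,v\in L^r$ such that
\begin{equation}\label{schur}
Pu\le\rho v,\qquad P^*(v^{r-1})\le\rho u^{r-1}.
\end{equation}
This is Gagliardo's converse of the Schur test \cite{G}; we recall the argument. Take $0<\varphi\in L^r$, and put
$u_0=\varphi$ and
$$
v_n^r=\varphi^r+(\rho^{-1}Pu_n)^r,\qquad u_{n+1}^r=\varphi^r+\big(\rho^{-1}P^*(v_n^{r-1})\big)^{r'}.
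$$
Both sequences increase, and they are bounded in $L^r$ because $\|P\|_{r\to r}<\rho$. Their limits satisfy
\eqref{schur}.

\emph{Step 2.} We use a version of Maharam's extension \cite{Ma}. Let $Y=X\times(0,\infty)$, with points
$(x,\xi)$ and measure $d\widehat\mu=d\mu\,d\xi/\xi$. For a function $h>0$ on $X$ let
$U_hG(x,\xi)=G(x,h(x)\xi)$. This is an isometry of every $L^q(\widehat\mu)$. Put
$$
\widehat P=U_{1/v}(P\otimes I)U_u.
$$
Write $[G]_q(x)$ for the norm of $G(x,\cdot)$ in $L^q(d\xi/\xi)$. Since $P$ is positive, Minkowski's inequality gives
$[\widehat PG]_q\le P[G]_q$. Hence a power series in $\widehat P$ with nonnegative coefficients has norm
on $L^q(\widehat\mu)$ at most that of the same series in $P$ on $L^q(\mu)$. In particular, the resolvent means of
$\widehat P$ have norm at most $K$ on $L^s(\widehat\mu)$.

By \eqref{schur}, $\widehat P\xi\le\rho\xi$ and $\widehat P^*(\xi^{r-1})\le\rho\xi^{r-1}$. Therefore
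$$
\widetilde PF=\xi^{-1}\widehat P(\xi F)
$$
satisfies \eqref{DS} for the measure $dm=\xi^r\,d\widehat\mu$. The map $F\mapsto\xi F$ is an isometry of
$L^q(\xi^{q-r}dm)$ onto $L^q(\widehat\mu)$. So the resolvent means of $\widetilde P$ have norm at most $K$ on
$L^s(\xi^{s-r}dm)$.

Write $1/p=(1-\eta)/r+\eta/s$ with $0<\eta<1$, so that $1-r/p=\eta(1-r/s)$. Since $1<r<\infty$, there is
$\gamma\in(1,1/\eta)$ for which the equation $1/p=(1-\gamma\eta)/q+\gamma\eta/s$ defines an exponent
$q\in(1,\infty)$. Stein--Weiss interpolation with change of measure, between $L^q(m)$ and $L^s(\xi^{s-r}dm)$, shows that
the resolvent means of $\widetilde P$ have norm at most $K$ on $L^p(\xi^{\gamma(p-r)}dm)$. Now
Proposition \ref{prop:w} applies with $w=\xi^{p-r}$. It bounds the maximal operator and the multipliers associated with
$\widehat P$ on $L^p(\widehat\mu)$, independently of $\eps$.

\emph{Step 3.} Let $\chi_N$ be the indicator of $[1/N,N]$, normalized in $L^p(d\xi/\xi)$. For $f\in L^p(\mu)$
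and any $h$, dominated convergence gives $\|U_h(f\otimes\chi_N)-f\otimes\chi_N\|_p\to0$ as $N\to\infty$.
Consequently,
$$
\big\|\Psi(\widehat P)(f\otimes\chi_N)-(\Psi(P)f)\otimes\chi_N\big\|_p\to0
$$
for polynomials $\Psi$. Since $\sum_j\|P^j\|_{p\to p}<\infty$, the same holds for all power series with bounded
coefficients. Apply this to $\Psi(z)=\Phi(1-z)$, and to finitely many resolvent means at a time. The bounds
of Step 2 then pass from $\widehat P$ to $P$. This proves (i) and (ii).

\emph{Step 4.} Suppose that $\{T_t\}$ is bounded analytic on $L^r$. Then $L$ has a bounded
$H^\infty(\Sigma_\omega)$ calculus on $L^r$ for some $\omega<\pi/2$, see \cite{KW} or
\cite[Section 10.7]{HNVW}. Define the imaginary powers to vanish on the kernel of $L$, which is complemented by the mean
ergodic projection. Then $\|L^{iy}\|_{r\to r}\le Ce^{\omega|y|}$. Fix $p_1$ strictly between $p$ and $s$. By (ii),
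$\|L^{iy}\|_{p_1\to p_1}\le C_\theta e^{\theta|y|}$ for every $\theta>\pi/2$. Taking $\theta$ close to $\pi/2$ and
interpolating, we get
\begin{equation}\label{bip}
\|L^{iy}\|_{p\to p}\le Ce^{\omega_1|y|},\quad y\in\mathbb R,\qquad\text{with }\omega_1<\pi/2.
\end{equation}
By \cite[Theorem 5.4]{CDMY}, a bounded $H^\infty$ calculus on some sector, together with \eqref{bip}, gives
a bounded calculus on every $\Sigma_\theta$ with $\theta>\omega_1$. This is (iii).

For (iv) we use Cowling's argument \cite{C}. By Mellin inversion,
$$
T_tf-(I+tL)^{-1}f=\frac1{2\pi}\int_{\mathbb R}\Gamma(iy)\big(1-\Gamma(1-iy)\big)\,t^{-iy}L^{-iy}f\,dy.
$$
The scalar factor is $O(e^{-\pi|y|/2})$, uniformly in $t$. So \eqref{bip} and (i) give the maximal inequality.
By analyticity, $T_tf\to f$ a.e.\ for $f=T_\tau g$ with $\tau>0$ and $g\in L^r\cap L^p$. Such functions are dense in $L^p$, and
the convergence extends to all of $L^p$.
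\end{proof}

\begin{coro}\label{cor:sa}
Let $L\ge0$ be self-adjoint on $L^2(X,\mu)$, and suppose that $T_t=\exp(-tL)$ is positive. If
$\|T_t\|_{s\to s}\le K$ for some $1\le s<2$ and all $t\ge0$, then {\rm(i)--(iv)} hold for $s<p<s'$. The
constant in {\rm(iv)} depends only on $p$, $s$ and $K$.
\end{coro}

\begin{proof}
By duality the $T_t$ are also bounded by $K$ on $L^{s'}$. Apply Theorem \ref{th:main} with $r=2$, using
$\|L^{iy}\|_{2\to2}\le1$ in Step 4. The case $p=2$ follows by interpolation.
\end{proof}

\begin{coro}\label{cor:disc}
Let $p,r,s$ be as in Theorem \ref{th:main}, and let $T$ be a positive contraction on $L^r$. Suppose that the means
$C_N=N^{-1}\sum_{j=0}^{N-1}T^j$ are uniformly bounded on $L^s$. Then $\|\sup_N|C_Nf|\|_p\le C\|f\|_p$, and
$C_Nf$ converges a.e., for every $f\in L^p$.
\end{coro}

\begin{proof}
Take $L=I-T$. The operators $(I+tL)^{-1}$ are averages of the $C_N$, and $C_N\lesssim(I+NL)^{-1}$. Steps
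1--3 above use the hypothesis on $L^s$ only through the bound for $(I+tL)^{-1}$, so the maximal inequality
follows. Convergence holds on the dense subspace $L^r\cap L^p$ by \cite{A}.
\end{proof}

\section{Laguerre semigroups} \label{sec:lag}

We use the notation of \cite{NS}. Let $\{T_t^\alpha\}$ be any of the Laguerre, modified Laguerre or Bessel
semigroups studied there. Call $\alpha$ \emph{admissible} if the semigroup acts on all $L^p$,
$1\le p\le\infty$. It is proved in \cite{NS} that for admissible $\alpha$
$$
\|T_t^\alpha\|_{1\to1}\le c(\alpha),\qquad t>0.
$$
This includes the non-contractive cases. Among them are the Hermite type semigroup $\{T_t^{\alpha,\varphi}\}$ with
some $\alpha_i\in(-1/2,1/2)$, and the modified polynomial and convolution type semigroups with
$\alpha_j\in(-3/2,-1/2)$.

For the Laguerre semigroups themselves, maximal theorems can be obtained from the explicit kernels, see for
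instance \cite{Ste,NSj}. The next result also allows nonnegative potentials, Dirichlet conditions on
arbitrary open sets, and an arbitrary additional factor, for which no kernel estimates are available.

\begin{theor}\label{th:lag}
Let $\{V_t\}$ be a submarkovian symmetric diffusion semigroup on any $\sigma$-finite measure space. Let $\{T_t\}$ be a
strongly continuous self-adjoint semigroup on $L^2$ of a measurable subset of the product space, with
$0\le T_t\le T_t^\alpha\otimes V_t$.
\begin{itemize}
\item[(a)] If $\alpha$ is admissible, then $\{T_t\}$ satisfies {\rm(i)--(iv)} for $1<p<\infty$. The constant in
{\rm(iv)} depends only on $p$ and $c(\alpha)$.
\item[(b)] If $T_t^\alpha=T_t^{\alpha,\varphi}$ with $\alpha\in(-1,\infty)^d$ and
$\tilde\alpha=\min_i\alpha_i<-1/2$, then $\{T_t\}$ satisfies {\rm(i)--(iv)} for
$-\tilde\alpha-1/2<1/p<\tilde\alpha+3/2$.
\end{itemize}
\end{theor}

The range in (b) is the whole range in which $T_t^{\alpha,\varphi}$ maps $L^p$ into itself,
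see \cite[Section 4]{NS}.

\begin{proof}
Part (a) is Corollary \ref{cor:sa} with $s=1$. The range in (b) is open and invariant under $p\mapsto p'$. So it suffices to show
that $T_t^{\alpha,\varphi}$ is uniformly bounded on $L^p$ when $d=1$, $\alpha>-1$, $1<p<\infty$ and
$-\alpha-1/2<1/p<\alpha+3/2$. For $-\alpha-1/2<\sigma<\alpha+3/2$, the integral formula
\cite[Lemma 2.2]{NS} gives
$$
T_t^{\alpha,\varphi}(y^{-\sigma})(x)=x^{-\sigma}(\cosh2t)^{\sigma-1/2}\exp\Big(-\frac{x^2}2\tanh2t\Big)\,
H_{\frac\alpha2+\frac34-\frac\sigma2,\,\alpha+1}\Big(\frac{x^2}{\sinh4t}\Big).
$$
Here $H_{\eta,\gamma}(u)=\frac{\Gamma(\eta)}{\Gamma(\gamma)}u^{\gamma-\eta}e^{-u}{}_1F_1(\eta;\gamma;u)$, which is
bounded on $(0,\infty)$ for $\gamma\ge\eta>0$ by \cite[Lemma 2.3]{NS}. The Schur test with $\sigma=1/p$ and
$\sigma=1/p'$ now yields
$$
\|T_t^{\alpha,\varphi}\|_{p\to p}\le C_{\alpha,p}(\cosh2t)^{2/(pp')-1/2}\le C_{\alpha,p}. \qedhere
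$$
\end{proof}

\section{Comments on the endpoint} \label{sec:comm}

The exponent $p=s$ cannot be included in Theorem \ref{th:main} or Corollary \ref{cor:sa}. For $s=1$ the
classical heat semigroup shows this. For other $s$ we use multipliers of a conditional basis, in the spirit of
\cite{BC,F1}.

\begin{propo}\label{prop:end}
For each $s\in(1,\infty)$, $s\ne2$, there is a positive self-adjoint contraction semigroup on an $L^2$ space which is
uniformly bounded on $L^s$ and does not satisfy {\rm(i)} with $p=s$.
\end{propo}

\begin{proof}
Let $b=2^{-1/s}$. List the binary words of length at most $n$ in lexicographic order, as
$v_1=\emptyset,v_2,\ldots,v_N$, and let $e_v$ be the corresponding unit vectors. Put $Be_v=b(e_{v0}+e_{v1})$ if $|v|<n$, and
$Be_v=0$ if $|v|=n$. Let $d_k=(I-B)e_{v_k}$. For $0\le k\le N$ let $\Pi_k$ be the projection with
$\Pi_kd_j=0$ for $j\le k$ and $\Pi_kd_j=d_j$ for $j>k$. Then $\Pi_ke_{v_j}=e_{v_j}$ for $j>k$, and
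$$
\Pi_ke_{v_j}=\sum_wb^{|w|-|v_j|}e_w,\qquad j\le k.
$$
The sum is over those descendants $w$ of $v_j$ which are not among $v_1,\ldots,v_k$ but whose parent is. Such a
parent is a prefix of $v_k$, so there are at most two such $w$ of each length. Hence $\Pi_k\ge0$, and its row
and column sums are at most $2/(1-b)$. On the other hand, $\Pi_ke_\emptyset$ equals $b^{|v_{k+1}|}$ at $v_{k+1}$. Therefore
$$
\big\|\max_k\Pi_ke_\emptyset\big\|_{\ell^s}^s\ge\sum_vb^{s|v|}=n+1.
$$

Let $G=(I-B)\Lambda$, where $\Lambda e_{v_k}=R^{-k}e_{v_k}$ and $R>1$. The matrix $\Lambda(I-B)$ is triangular. Its
eigenvector $x$ for $R^{-k}$, normalized by $x_k=1$, satisfies $(1-R^{j-k})x_j=(Bx)_j$ for $j>k$. So $x\to e_{v_k}$
as $R\to\infty$, and the eigenvectors of $G$ tend to the $d_k$. Thus, uniformly in $t$,
$$
e^{-tG}=\sum_{k=1}^Ne^{-tR^{-k}}(\Pi_{k-1}-\Pi_k)+o(1),\qquad R\to\infty.
$$
The sum is a convex combination of the $\Pi_k$, and its average over $0<t<R^{k+1/2}$ tends to $\Pi_k$.
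Fix $R$ large and put $G_\eta=G-\eta B^\top$. Since $e^{-tG}$ decays exponentially, $e^{-tG_\eta}\to e^{-tG}$ uniformly
in $t$ as $\eta\to0$. For small $\eta>0$ the semigroup $e^{-tG_\eta}$ thus has norm at most $3/(1-b)$ on $\ell^s$, while its constant
in (i) is at least $n^{1/s}$. It is positive, because the off-diagonal entries of $G_\eta$ are nonpositive.

These entries are nonzero exactly on the edges of the tree, in both directions. As a tree has no cycles, there are
$\pi_v>0$ such that $G_\eta$ is self-adjoint on $\ell^2(\pi)$. Put $\mu_v=\pi_v^{s/(s-2)}$. The map
$x\mapsto\mu^{-1/s}x$ is an isometry of $\ell^s$ onto $L^s(\mu)$, and also of $\ell^2(\pi)$ onto $L^2(\mu)$. Transfer the
semigroup by this map, and take the direct sum over $n$.
\end{proof}

A dominated ergodic theorem for all positive mean bounded operators on $L^p$ is stated in \cite{Br}. We have made no
use of it, and Proposition \ref{prop:end} shows that it cannot hold in that generality.

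Two questions remain open for the semigroups of Corollary \ref{cor:sa} with $s=1$. We do not know whether the ergodic
maximal operator must be of weak type $(1,1)$. Nor do we know the optimal angle in (iii); our proof gives every
$\theta>\pi|1/p-1/2|$, which is the range obtained in \cite{C} for contractive semigroups.

\begin{thebibliography}{99}

\bibitem{A} M.\,A. Akcoglu, \emph{A pointwise ergodic theorem in $L_p$-spaces},
Canad. J. Math. 27 (1975), 1075--1082.

\bibitem{BC} J.-B. Baillon, Ph. Cl\'ement, \emph{Examples of unbounded imaginary powers of operators},
J. Funct. Anal. 100 (1991), 419--434.

\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of operators}, Academic Press, 1988.

\bibitem{BK} S. Blunck, P.\,C. Kunstmann, \emph{Calder\'on--Zygmund theory for non-integral operators and the
$H^\infty$ functional calculus}, Rev. Mat. Iberoam. 19 (2003), 919--942.

\bibitem{Br} A. Brunel, \emph{Th\'eor\`eme ergodique pour les op\'erateurs positifs \`a moyennes born\'ees sur
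$L_p$ $(1<p<\infty)$}, Ergodic Theory Dynam. Systems 12 (1992), 195--207.

\bibitem{CF} R.\,R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular
integrals}, Studia Math. 51 (1974), 241--250.

\bibitem{C} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117 (1983), 267--283.

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh, A. Yagi, \emph{Banach space operators with a bounded
$H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996), 51--89.

\bibitem{DKP} K. Domelevo, C. Kriegler, S. Petermichl, \emph{$H^\infty$ calculus for submarkovian semigroups on
weighted $L^2$ spaces}, arXiv:1910.03979.

\bibitem{DV} G. Dore, A. Venni, \emph{On the closedness of the sum of two closed operators},
Math. Z. 196 (1987), 189--201.

\bibitem{D} X.\,T. Duong, \emph{$H_\infty$ functional calculus of second order elliptic partial differential
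operators on $L^p$ spaces}, Proc. Centre Math. Anal. Austral. Nat. Univ. 24 (1990), 91--102.

\bibitem{DR} X.\,T. Duong, D.\,W. Robinson, \emph{Semigroup kernels, Poisson bounds, and holomorphic functional
calculus}, J. Funct. Anal. 142 (1996), 89--128.

\bibitem{F1} S. Fackler, \emph{The Kalton--Lancien theorem revisited: maximal regularity does not extrapolate},
J. Funct. Anal. 266 (2014), 121--138.

\bibitem{F2} S. Fackler, \emph{Regularity properties of sectorial operators: counterexamples and open problems},
arXiv:1407.1142.

\bibitem{G} E. Gagliardo, \emph{On integral transformations with positive kernel},
Proc. Amer. Math. Soc. 16 (1965), 429--434.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, L. Weis, \emph{Analysis in Banach spaces, Vol. II},
Springer, 2017.

\bibitem{KW} N.\,J. Kalton, L. Weis, \emph{The $H^\infty$-calculus and sums of closed operators},
Math. Ann. 321 (2001), 319--345.

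\bibitem{K} U. Krengel, \emph{Ergodic theorems}, de Gruyter, 1985.

\bibitem{LX} C. Le Merdy, Q. Xu, \emph{Maximal theorems and square functions for analytic operators on
$L^p$-spaces}, J. London Math. Soc. 86 (2012), 343--365.

\bibitem{Ma} D. Maharam, \emph{Incompressible transformations}, Fund. Math. 56 (1964), 35--50.

\bibitem{MT} F.\,J. Mart\'{\i}n-Reyes, A. de la Torre, \emph{The dominated ergodic estimate for mean bounded,
invertible, positive operators}, Proc. Amer. Math. Soc. 104 (1988), 69--75.

\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function},
Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem{NSj} A. Nowak, P. Sj\"ogren, \emph{The multi-dimensional pencil phenomenon for Laguerre heat-diffusion
maximal operators}, Math. Ann. 344 (2009), 213--248.

\bibitem{NS} A. Nowak, K. Stempak, \emph{On $L^p$-contractivity of Laguerre semigroups},
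Illinois J. Math. 56 (2012), 433--452.

\bibitem{OSS} Y. Ouyang, D. Spector, C.\,B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector
Riesz transform on $\mathbb R^n$}, arXiv:2608.18068.

\bibitem{St} E.\,M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory},
Ann. of Math. Studies 63, Princeton Univ. Press, 1970.

\bibitem{Ste} K. Stempak, \emph{Heat-diffusion and Poisson integrals for Laguerre expansions},
T\^ohoku Math. J. 46 (1994), 83--104.

\end{thebibliography}

\end{document}
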